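\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{ex}[thm]{EXAMPLE}

\newcommand{\G}{\Gamma}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mR}{\mathbb R}
\newcommand{\mX}{\mathbb X}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fM}{\mathfrak M}

\begin{document}

\title{The homology core by change of transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Clark and Hunton on the homology core of a matchbox manifold: that the core is a topological invariant, and that for a suspension it describes the invariant measures of the underlying group action. The positive core consists of the weights which invariant transverse measures give to the top simplices of an approximating complex, and each theorem follows by moving these measures to another transversal. No cohomology, approximation of maps or smooth structure is needed, and the second theorem is obtained under weaker hypotheses.
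\end{abstract}

\maketitle

\section{Introduction}

Let the fundamental group $\G$ of a closed orientable $d$--manifold $M$ act with a dense orbit on a compact zero--dimensional metric space $Z$. The suspension $\widetilde M\times_\G Z$ is then a \emph{matchbox manifold}, a continuum that is locally a product of $\mR^d$ with a zero--dimensional set. Many matchbox manifolds, tiling spaces among them, are inverse limits of finite oriented simplicial complexes $X_n$; see \cite{CHL14}. To such a tower Clark and Hunton \cite{CH} attach its \emph{homology core}, formed by the classes in $H_d(X_k;\mR)$ that come from positive or negative cycles arbitrarily far up the tower.

They prove two main theorems. The first, \cite[Thm.~4.3]{CH}, says that the cores of homeomorphic spaces are intertwined by linear surjections. Its proof replaces a homeomorphism by maps of towers, using a theorem of Rogers \cite{R}, and then follows the positive classes through simplicial approximations. The second, \cite[Thm.~5.7]{CH}, identifies the positive core of a suitable presentation of a suspension with the cone of $\G$--invariant measures on $Z$. Its proof uses a Serre spectral sequence and a comparison of two orders on the top \v Cech cohomology.

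In this paper both theorems come from one elementary argument. The barycentres of the $d$--simplices lift to a transversal $E$. A measure on $E$ is a compatible system of weights on these simplices, and it is invariant exactly when the weights are cycles. Any other transversal can be cut into finitely many pieces that slide along the leaves into $E$. If the other transversal is the set of barycentres of a second presentation, counting the pieces gives the first theorem. If it is the fibre $Z$, we get the second. Positivity needs no separate argument, since the maps we construct are given by counting.

The two ingredients are known in other settings. The description of invariant measures by positive cycles satisfying Kirchhoff's law is due to Bellissard, Benedetti \& Gambaudo \cite{BBG} for tiling spaces and to Benedetti \& Gambaudo \cite{BG} for laminations modelled on a Lie group. This is the closest earlier work, and Proposition \ref{cycles} is a purely topological form of it. It descends from Sullivan's foliation cycles \cite{S}; for a version on towers of graphs see B\'edaride, Hilion \& Lustig \cite{BHL}. That invariant measures do not depend on the transversal is classical, see Plante \cite{P} and Haefliger \cite{H}. We prove both facts in the form we need.

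Transversal data have also been used as invariants by Kellendonk \cite{K} and by Clark, Hurder \& Lukina \cite{CHL19}, and intertwining by non--negative matrices is familiar in dimension one from Barge \& Diamond \cite{BD}. Our contribution is to deduce the invariance of the core directly from the finite formula for a change of transversal, so that the two theorems of \cite{CH} have a common proof.

Section \ref{back} fixes definitions and proves that formula, and Section \ref{orient} identifies invariant measures with cycles. In Section \ref{core} we prove the first theorem, Theorem \ref{topinv}, together with its refinement for stable presentations. The second is Theorem \ref{measures} in Section \ref{meas}; it dispenses with the assumptions in \cite{CH} that the presentation be consistent with the bundle and that the positive classes generate homology. Section \ref{examp} gives an example.

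\section{Background}\label{back}

Throughout, $d\geq1$. We start with the spaces and their presentations.

\begin{defn}
A \emph{matchbox manifold} of dimension $d$ is a compact connected metric space $\cM$ covered by \emph{boxes}, that is, by open sets homeomorphic to $\mR^d\times\Lambda$ with $\Lambda$ compact and zero--dimensional. The components of a box are its \emph{plaques}. The path components of $\cM$ are its \emph{leaves}; they are $d$--manifolds in the topology generated by the plaques.
\end{defn}

\begin{defn}
A \emph{simplicial presentation} $\cM=\varprojlim\{X_n,f_n\}$ consists of finite simplicial complexes $X_n$, in which every simplex is a face of a $d$--simplex, and surjective simplicial maps $f_n\colon X_{n+1}\to X_n$ that collapse no simplex. We write $p_n\colon\cM\to X_n$ for the projections and $f^n_k\colon X_n\to X_k$ for the composite bonding maps.
\end{defn}

This includes the presentations of \cite{CH}. There the preimage of each $d$--simplex is required to be a product with a zero--dimensional set, with $p_n$ injective on each slice. A fibre of $p_n$ then contains no arc, whereas an edge collapsed by $f_n$ would lift to one.

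\begin{defn}
A \emph{transversal} is a compact set $T\subset\cM$ that meets every leaf and is covered by boxes $\mR^d\times\Lambda$ which meet $T$ in $\{0\}\times\Lambda$.
\end{defn}

We recall the construction of holonomy \cite[Chs.~2 and 11]{CC}. Let $T,T'$ be transversals. Following plaques through a chain of boxes along a path from $x\in T$ to $x'\in T'$ gives a homeomorphism from a neighbourhood of $x$ in $T$ to one of $x'$ in $T'$. Its germ depends only on the homotopy class of the path relative to its ends, and concatenation of paths corresponds to composition.

We call a homeomorphism $s$ between clopen subsets of transversals a \emph{holonomy} if all its germs arise in this way. This is so whenever there are paths from $x$ to $s(x)$ depending continuously on $x$, since nearby paths follow the same chain of boxes. Holonomies can be restricted, composed and inverted. All these notions depend only on the topology of $\cM$.

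\begin{defn}
A \emph{charge} on a transversal $T$ is a finitely additive real function $\mu$ on its clopen sets. It is \emph{invariant} if $\mu(sA)=\mu(A)$ for each holonomy $s$ from a clopen set $A\subset T$ into $T$.
\end{defn}

By compactness and Carath\'eodory's extension theorem, non--negative charges are the same as finite Borel measures, and we call them \emph{measures}.

\begin{lemma}\label{change}
Let $T,T'$ be transversals. There is a linear bijection $\mu\mapsto\mu'$ from the invariant charges on $T$ to those on $T'$, which restricts to a bijection of invariant measures. It is given by
\begin{equation}\label{formula}
\mu'(A)=\sum_{j=1}^r\mu\bigl(s_j(A\cap A_j)\bigr),
\end{equation}
where $A_1,\dots,A_r$ is a clopen partition of $T'$ and the $s_j\colon A_j\to T$ are holonomies, all independent of $\mu$.
\end{lemma}

\begin{proof}
Every point of $T'$ is joined to $T$ by a path, so by compactness such $A_j$ and $s_j$ exist. Define $\mu'$ by (\ref{formula}). Invariance of $\mu$ under the maps $ss_j^{-1}$ gives
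\begin{equation}\label{char}
\mu'(A)=\mu(sA)\quad\text{for every holonomy $s\colon A\to T$ with $A\subset T'$ clopen,}
\end{equation}
and this property determines $\mu'$. For a holonomy $t\colon A\to T'$, applying (\ref{char}) to the maps $s_jt$ gives $\mu'(tA)=\sum_j\mu'(A\cap t^{-1}A_j)=\mu'(A)$, so $\mu'$ is invariant. Condition (\ref{char}) is symmetric in $\mu$ and $\mu'$, so exchanging $T$ and $T'$ yields the inverse map. Both maps preserve non--negativity by (\ref{formula}).
\end{proof}

\section{Orientation and cycles}\label{orient}

Fix a presentation $\cM=\varprojlim\{X_n,f_n\}$. A compatible sequence of $d$--simplices, one from each $X_n$, has as its limit a $d$--simplex in $\cM$, which we call a \emph{tile}. A compatible sequence of $(d-1)$--simplices likewise gives a \emph{wall}.

We identify each tile with its barycentre. The tiles then form a compact set $E\subset\cM$, the inverse limit of the finite sets of $d$--simplices. Let $E_\sigma$ be the clopen set of tiles over a $d$--simplex $\sigma$ of $X_n$. Then $p_n^{-1}(\operatorname{int}\sigma)=\operatorname{int}\sigma\times E_\sigma$ is a box whose plaques are the interiors of these tiles. Every point lies in a tile, because the $d$--simplices containing its projections form an inverse sequence of non--empty finite sets. Hence $E$ is a transversal.

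\begin{defn}
The presentation is \emph{oriented} if the $d$--simplices of the $X_n$ carry orientations, preserved by the $f_n$, such that the tiles of some dense leaf all agree with one orientation of that leaf.
\end{defn}

All presentations are now assumed to be oriented. The next lemma is part of the setting in \cite{CH}; we include a proof for completeness.

\begin{lemma}\label{tiles}
Each leaf is triangulated and oriented by its tiles.
\end{lemma}

\begin{proof}
Two tiles that meet do so in a common face, as this holds in each $X_n$. To see local finiteness, suppose that distinct tiles $e_i$ contain points $x_i$ converging to $x$ within a plaque $P$ of a box $B$. We may assume that $e_i\to e$ in $E_\sigma$, with $\sigma$ a simplex of $X_1$. Write $e(w)$ for the point of $e$ over $w\in\sigma$; it is continuous in $(e,w)$. For a small convex neighbourhood $U$ of $p_1(x)$ in $\sigma$ and large $i$, the connected sets $e(U)\ni x$ and $e_i(U)\ni x_i$ lie in $B$, and hence in $P$. For $w\in U\cap\operatorname{int}\sigma$ we thus have $e_i(w)\to e(w)$ within $P$. But the interior of $e$ is open in its leaf, so $e_i=e$ for large $i$, a contradiction.

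In a box $\mR^d\times\Lambda$, comparing the orientation of the tiles with that of $\mR^d$ gives a locally constant sign on the open set of points interior to tiles. This sign is constant on each plaque of the dense leaf, and so, by density, on every plaque.
\end{proof}

Thus every wall lies in exactly two tiles, which induce opposite orientations on it. Also, every path between points of $E$ is homotopic, relative to its ends, to a path in the dual graph, which passes from tile to tile across walls. Both facts hold in any triangulated oriented manifold, the second because open stars are contractible and are not separated by the $(d-2)$--skeleton.

As $X_n$ has dimension $d$, the group $H_d(X_n;\mR)$ is simply the space of real $d$--cycles. To a charge $\mu$ on $E$ we associate the $d$--chains
\[
\mu_n=\sum_\sigma\mu(E_\sigma)\,\sigma,
\]
the sum being over the oriented $d$--simplices of $X_n$. Every clopen subset of $E$ is, for all large $n$, a disjoint union of sets $E_\sigma$ with $\sigma$ in $X_n$. So $\mu\mapsto(\mu_n)$ identifies charges with sequences of chains satisfying $(f_n)_*\mu_{n+1}=\mu_n$, and $\mu$ is a measure exactly when all their coefficients are non--negative.

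\begin{prop}\label{cycles}
A charge $\mu$ on $E$ is invariant if and only if every $\mu_n$ is a cycle.
\end{prop}

\begin{proof}
Let $\tau$ be an oriented $(d-1)$--simplex of $X_n$, and let $W_\tau$ be the compact space of walls over it. Let $E^\pm_\tau$ be the union of the $E_\sigma$ for which $\tau$ has coefficient $\pm1$ in $\partial\sigma$. Sending a tile to its wall over $\tau$ gives continuous bijections $E^\pm_\tau\to W_\tau$. Crossing the wall is therefore a homeomorphism $s_\tau\colon E^+_\tau\to E^-_\tau$. It is a holonomy, since the dual edges vary continuously. The coefficient of $\tau$ in $\partial\mu_n$ is
\[
\mu(E^+_\tau)-\mu(s_\tau E^+_\tau),
\]
so an invariant charge gives cycles.

Conversely, suppose that all the $\mu_n$ are cycles. Each clopen subset of $E^+_\tau\cong W_\tau$ is a finite disjoint union of sets $E^+_{\tau'}$, with $\tau'$ an oriented simplex over $\tau$, and on these $s_\tau=s_{\tau'}$. Hence $s_\tau$ preserves $\mu$. Since paths can be moved into the dual graph, every holonomy of $E$ is locally a composite of maps $s_\tau^{\pm1}$. By compactness and additivity it too preserves $\mu$.
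\end{proof}

\section{Homology core}\label{core}

Let $H_d^+(X_n)$ be the monoid of integer $d$--cycles with non--negative coefficients. (Allowing subdivisions, as in \cite{CH}, changes nothing, since a $d$--cycle of a subdivision has constant coefficients on each original simplex.) Let $P_n$ be the group it generates, $V_n$ its real span, and $\cC_n^+$ the convex cone it generates. Put $\cC_n=\cC_n^+\cup-\cC_n^+$. The maps $f_n$ and $f^n_k$ induce linear maps $L_n\colon V_{n+1}\to V_n$ and $L^n_k\colon V_n\to V_k$. A superscript will indicate the space when necessary.

\begin{defn}[\cite{CH}]
The \emph{homology core} and the \emph{positive homology core} at place $k$ are
\[
\cC_\cM(k)=\bigcap_{n>k}L^n_k(\cC_n),\qquad
\cC^+_\cM(k)=\bigcap_{n>k}L^n_k(\cC^+_n).
\]
\end{defn}

\begin{prop}\label{shadow}
The map $\mu\mapsto(\mu_n)$ identifies the invariant measures on $E$ with $\varprojlim\{\cC_n^+,L_n\}$. Moreover,
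\[
\cC^+_\cM(k)=\{\mu_k\mid\mu\text{ an invariant measure on }E\}
\]
and $\cC_\cM(k)=\cC^+_\cM(k)\cup-\cC^+_\cM(k)$.
\end{prop}

\begin{proof}
The non--negative real cycles of $X_n$ form a polyhedral cone defined over $\mQ$. It is generated by its integer points, so it equals $\cC_n^+$. The first claim is now Proposition \ref{cycles}, and it shows that $\mu_k\in\cC^+_\cM(k)$.

The maps $L^n_k$ preserve the sum of the coefficients of a chain. So for $c\in\cC^+_\cM(k)$ the non--empty sets $\{x\in\cC_n^+\mid L^n_kx=c\}$ are compact, and a point of their inverse limit gives an invariant measure with $\mu_k=c$. The last claim holds because the sum of the coefficients distinguishes the two halves of $\cC_n\setminus\{0\}$.
\end{proof}

\begin{thm}\label{topinv}
Let $\cM=\varprojlim\{X_n,f_n\}$ and $\cN=\varprojlim\{Y_m,g_m\}$ be homeomorphic matchbox manifolds with oriented simplicial presentations.
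\begin{itemize}
\item[(i)] There are increasing sequences $n_i,m_i$ and linear maps $K_i\colon V^\cM_{n_i}\to V^\cN_{m_i}$ and $J_i\colon V^\cN_{m_{i+1}}\to V^\cM_{n_i}$ giving a commutative diagram of surjections
\[
\xymatrix{
\cC_\cM(n_1)\ar@{->>}[d]_{K_1}
&\cC_\cM(n_2)\ar@{->>}[l]\ar@{->>}[d]_{K_2}
&\cC_\cM(n_3)\ar@{->>}[l]\ar@{->>}[d]_{K_3}
&\cdots\ar@{->>}[l]\\
\cC_\cN(m_1)
&\cC_\cN(m_2)\ar@{->>}[l]\ar@{->>}[lu]_{J_1}
&\cC_\cN(m_3)\ar@{->>}[l]\ar@{->>}[lu]_{J_2}
&\cdots\ar@{->>}[l]}
\]
whose rows are the bonding maps. The same holds for the positive cores, and $K_i,J_i$ take $H_d^+$ into $H_d^+$.
\item[(ii)] If the maps $L^\cN_m$ are eventually injective, then for all large $i$ the map $J_i$ takes $\cC_\cN(m_{i+1})$ isomorphically onto $\cC_\cM(n_i)$.
\item[(iii)] The same is true if the dimensions of the $V^\cN_m$ are bounded.
\end{itemize}
\end{thm}

\begin{proof}
(i) Identify $\cN$ with $\cM$. The two presentations give transversals $E$ and $E'$, and Lemma \ref{change} matches their invariant charges, $\mu\leftrightarrow\mu'$. Fix $m$, and apply (\ref{formula}) to $A=E'_\rho$ for each $d$--simplex $\rho$ of $Y_m$. Finitely many clopen subsets of $E$ appear on the right. For large $n$, each is a disjoint union of sets $E_\sigma$ with $\sigma$ in $X_n$. So there is a non--negative integer matrix $K$ with
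\[
\mu'_m=K\mu_n\quad\text{for all invariant charges }\mu.
\]

We can arrange that $K$ takes all cycles to cycles. Indeed, the images of $H_d(X_N;\mR)$ in $H_d(X_n;\mR)$ are eventually constant in $N$, by finite dimensionality. As $n$ varies these stable images map onto one another, so by Proposition \ref{cycles} they consist of the vectors $\mu_n$. Now replace $n$ by a large $N$ and $K$ by $K(f^N_n)_*$. Then $K$ maps $H_d^+(X_n)$ into $H_d^+(Y_m)$, and hence $V_n^\cM$ into $V_m^\cN$.

Applying this alternately to the two presentations, we get $m_1<n_1<m_2<n_2<\cdots$ and maps with
\begin{equation}\label{intertwine}
K_i\mu_{n_i}=\mu'_{m_i},\qquad J_i\mu'_{m_{i+1}}=\mu_{n_i}.
\end{equation}
The bonding maps send $\mu_{n_{i+1}}$ to $\mu_{n_i}$ and $\mu'_{m_{i+1}}$ to $\mu'_{m_i}$. By Proposition \ref{shadow}, the vectors $\mu_{n_i}$ and $\mu'_{m_i}$ run through the positive cores as $\mu$ runs through the invariant measures. So the diagram of positive cores commutes and all its arrows are onto. The same follows for the cores by linearity.

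(ii), (iii) Let $S_m$ be the span of $\cC_\cN(m)$. The bonding maps $S_{m+1}\to S_m$ are onto. Under either hypothesis they are eventually injective; in (iii) this is because $\dim S_m$ is non--decreasing and bounded. On $S_{m_{i+1}}$ the composite $K_iJ_i$ is the bonding map, so $J_i$ is injective there for large $i$.
\end{proof}

The same maps give the refinement in \cite[Thm.~4.6]{CH}.

\begin{defn}
For $\mX=\mZ$ or $\mQ$, a presentation is \emph{homologically $\mX$--stable} if all the maps $(f_n)_*\colon H_d(X_{n+1};\mX)\to H_d(X_n;\mX)$ and $L_n$ are isomorphisms.
\end{defn}

\begin{thm}
Suppose that both presentations in Theorem \ref{topinv} are homologically $\mX$--stable. Then the $\mX$--modules $P^\cM_n\otimes\mX$ and $P^\cN_m\otimes\mX$ have a common rank $D$, and in any bases of these modules all the cores $\cC_\cM(n)$ and $\cC_\cN(m)$ lie in one $GL(D,\mX)$--orbit.
\end{thm}

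\begin{proof}
An integer cycle in $V_n$ becomes non--negative on adding a suitable element of $H_d^+(X_n)$, so $P_n=V_n\cap H_d(X_n;\mZ)$. Hence the bonding maps are isomorphisms of the modules $P_n\otimes\mX$, and they take core onto core. By stability every real cycle in either tower comes from an invariant charge. So by (\ref{intertwine}) the composites $K_1J_1$ and $J_1K_2$ are bonding maps on the whole of these modules. Thus $J_1$ is an isomorphism $P^\cN_{m_2}\otimes\mX\to P^\cM_{n_1}\otimes\mX$, and it takes core onto core.
\end{proof}

\section{Homology core and invariant measures}\label{meas}

We now let $\cM$ be a suspension $\widetilde M\times_\G Z$, the quotient of $\widetilde M\times Z$ by the diagonal action of $\G=\pi_1(M,m_0)$. It is a bundle over $M$, and we identify $Z$ with the fibre over $m_0$. Write $\fM^\G(Z)$ for the cone of finite $\G$--invariant Borel measures on $Z$.

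\begin{thm}\label{measures}
Let the matchbox manifold $\cM=\widetilde M\times_\G Z$ have any oriented simplicial presentation. There is a linear bijection
\[
\fM^\G(Z)\longrightarrow\varprojlim\{\cC_n^+,L_n\}
\]
whose $k$--th coordinate maps $\fM^\G(Z)$ onto $\cC^+_\cM(k)$. This coordinate is bijective if $L_n$ is injective for all $n\geq k$. In particular, if the presentation is homologically $\mQ$--stable, then
\[
\fM^\G(Z)\cong\cC^+_\cM(k)\quad\text{for every }k.
\]
\end{thm}

\begin{proof}
The fibre $Z$ is a transversal. A path between two of its points lifts a loop in $M$, and its holonomy is the monodromy of that loop. So the holonomies of $Z$ are the homeomorphisms between clopen sets that agree locally with elements of $\G$, and the invariant measures on this transversal are exactly $\fM^\G(Z)$. Lemma \ref{change} identifies them with the invariant measures $\mu$ on $E$, and Proposition \ref{shadow} gives the first assertion. If $L_n$ is injective for all $n\geq k$, then $\mu_k$ determines every $\mu_n$, and hence $\mu$.
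\end{proof}

As the identification is linear, in the stable case the ergodic probability measures correspond to the extreme rays of the positive core.

\section{An example}\label{examp}

The inverse limit in Theorem \ref{measures} cannot always be replaced by a single core.

\begin{ex}
Let $\G=\mZ$ act on $Z=\{0,1\}^\mZ$ by the shift. Let $X_n$ be the de Bruijn graph whose vertices are the words of length $2n-2$ and whose edges are the words of length $2n-1$, each running from its prefix to its suffix. Trisect the edges to make $X_n$ simplicial, and let $f_n$ delete the first and last letters. This is an oriented presentation of the suspension. An invariant measure $\nu$ gives the edge $w$ the weight $\nu[w]$ of the corresponding cylinder, and the cycle condition is the familiar identity $\sum_a\nu[aw]=\sum_a\nu[wa]$.

The complex $X_1$ is a wedge of two circles, and the two fixed points of the shift show that $\cC^+_\cM(1)$ is the whole positive quadrant. The uniform Bernoulli measure and the invariant probability measure on the orbit of period two both give the point $(\frac12,\frac12)$. So the map $\fM^\G(Z)\to\cC^+_\cM(1)$ is onto but not injective.
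\end{ex}

\end{document}
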